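\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{na}[theorem]{}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\EM}{\mathbf{K}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\tw}[1]{{}^{L}{#1}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\CH}{CH}
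\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cores}{cor}

\begin{document}
\title{Torsion orders of symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schreieder asked whether the torsion order of the symmetric power $S^nX$ of a smooth projective variety divides $\Tor(X)^n$, or even $\Tor(X)$. We prove the first divisibility and disprove the second, by finding the optimal bound: $\Tor(S^nX)$ divides $e\prod_{p\mid e}p^{\lfloor\log_pn\rfloor}$, where $e=\Tor(X)$, and for each $e$ there is a complex fourfold attaining this bound for all $n$. In particular no new primes appear, which rules out a proposed obstruction to unirationality. We also give a unirational threefold $Y$ with $\Tor(S^nY)\le 2n$ such that every unirational parametrization of $S^nY$ has degree divisible by $2^n$.
\end{abstract}
\maketitle

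\section{Introduction}
The torsion order is one of the few numerical invariants that constrain the degrees of unirational parametrizations. It has developed as follows:
\begin{itemize}
\item Bloch and Srinivas \cite{BS} showed that if $X$ is a smooth complex projective variety with $\CH_0(X)=\ZZ$, for instance a rationally connected one, then some positive multiple of the diagonal of $X$ decomposes. Voisin \cite{Voi} used degeneration to show, for new classes of varieties, that the diagonal itself does not.
\item Chatzistamatiou--Levine \cite{CL} and Kahn \cite{Kahn} studied the least such multiple, the \emph{torsion order} $\Tor(X)$. It is a stable birational invariant, and it divides the degree of every generically finite dominant map $\PP^{\dim X}\dashrightarrow X$.
\item Schreieder \cite{Sch1} and Lange--Schreieder \cite{LS} proved that very general Fano hypersurfaces of large degree have very large torsion order.
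\end{itemize}

No single finite torsion order can rule out unirationality, but an infinite sequence of them might. Suppose $X$ has a unirational parametrization of degree $d$. Symmetric powers of projective space are rational \cite{Mat}, so $S^nX=X^n/S_n$ has a parametrization of degree $d^n$, and therefore
\begin{equation}\label{eq:test}
\Tor(S^nX)\mid d^n\qquad\text{for all }n.
\end{equation}
For a general $X$ of finite torsion order, $\Tor(S^nX)$ is still finite (see \cite[Lemma~11.4]{Sch2}), but pushing forward along $X^n\to S^nX$ costs a factor of $n!$. This leaves room for a rationally connected variety that violates \eqref{eq:test} for every $d$, and so is not unirational. In connection with the unirationality problem, Schreieder asked whether the estimate can be improved \cite[Questions~11.5--11.7]{Sch2}, and specifically:

\begin{question}[{Schreieder \cite[Question~11.6]{Sch2}}]\label{q:sch}
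Let $X$ be a smooth complex projective variety of finite torsion order, and let $n\ge1$.
\begin{enumerate}
\item Does $\Tor(S^nX)$ divide $\Tor(X)^n$?
\item Does it even divide $\Tor(X)$?
\end{enumerate}
\end{question}

We show that the answers are yes and no, respectively, and we determine the best possible bound in terms of $\Tor(X)$ and $n$.

\subsection{Upper bounds}
\begin{na}
The ground field $k$ is algebraically closed of characteristic zero. For integers $e,n\ge1$, put
\[
e_n=e\prod_{p\mid e}p^{\lfloor\log_pn\rfloor},
\]
the product being over the prime divisors of $e$. Since $1+\lfloor\log_pn\rfloor\le n$, the integer $e_n$ divides $e^n$. For fixed $e$ it grows at most polynomially in $n$.
\end{na}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $X$ be a smooth projective variety of positive dimension and finite torsion order $e$. Let $Y$ be either $S^nX$ or a smooth projective variety birational to it. Then
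\[
e\mid\Tor(Y)\mid e_n .
\]
\end{theorem}

\begin{corollary}
In this situation:
\begin{enumerate}
\item $\Tor(Y)$ divides $\Tor(X)^n$ and has the same prime factors as $\Tor(X)$.
\item $Y$ has an integral decomposition of the diagonal if and only if $X$ has one.
\end{enumerate}
In particular, every smooth projective rationally connected variety $X$ satisfies \eqref{eq:test} with $d=\Tor(X)$, so \eqref{eq:test} never obstructs its unirationality.
\end{corollary}

The upper bound holds for all permutation groups. For $G\subset S_n$, let $t_G$ be the torsion order of a smooth projective model of $\Aff^n/G$. Then $t_{S_n}=1$, and also $t_{A_n}=1$ by the rationality theorem of Scavia--Tschinkel--Zhang \cite{STZ}.

\begin{theorem}\label{thm:perm}
Let $X$ and $e$ be as in Theorem~\ref{thm:main}, and let $G\subset S_n$ be a subgroup. Then:
\begin{enumerate}
\item $\Tor(X^n/G)$ divides $e_n$.
\item The torsion order of a smooth projective model of $X^n/G$ divides $\operatorname{lcm}(e_n,t_G)$.
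\end{enumerate}
\end{theorem}

\subsection{Lower bounds}
The bound $e_n$ cannot be improved for any $e$ and $n$.

\begin{theorem}\label{thm:sharp}
For every $e\ge2$ there is a smooth complex projective fourfold $X$ such that
\[
\Tor(X)=e\qquad\text{and}\qquad\Tor(S^nX)=e_n\quad\text{for all }n\ge1.
\]
Smooth projective models of $S^nX$ also have torsion order $e_n$.
\end{theorem}

For $e=2$ this gives $\Tor(X)=2$ and $\Tor(S^2X)=4$. The fourfold is the square of an elliptic surface and is not rationally connected. We do not know whether Question~\ref{q:sch}(ii) has a positive answer when restricted to rationally connected varieties.

Parametrization degrees behave very differently from torsion orders: they can grow exponentially, as in \eqref{eq:test}.

\begin{theorem}\label{thm:degree}
There is a smooth projective unirational complex threefold $Y$ such that, for all $n\ge1$:
\begin{enumerate}
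\item $\Tor(Y^n)=2$ and $\Tor(S^nY)\le2n$.
\item Every dominant rational map from $\PP^{3n}$ to $Y^n$ or to $S^nY$ has degree divisible by $2^n$.
\end{enumerate}
\end{theorem}

\subsection{Relation to nearby constructions}
The upper bound uses the multiplicative transfer of cycles to a Weil restriction, due to Karpenko \cite{Kar}. We expand it into homogeneous pieces, which behave like divided powers, and bound the order of each piece. Divided powers also govern the cohomology operations of Pontryagin and Thomas \cite{Tho}, and these give the matching lower bound.

Degenerations are a standard source of lower bounds for torsion orders \cite{Voi,CL,Sch1,LS}. We use a degeneration only through the topological space underlying a Berkovich analytification. Cohomology classes on that space are paired with zero-cycles by means of symmetric products, in the manner of Dold--Thom \cite{DT} and Suslin--Voevodsky \cite{SV}. This applies directly to the singular variety $S^nX$.

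The threefold of Theorem~\ref{thm:degree} is a conic bundle of the kind introduced by Artin--Mumford \cite{AM} and Colliot-Th\'el\`ene--Ojanguren \cite{CTO}. The idea of taking products to obtain unramified Brauer classes of large index is due to Colliot-Th\'el\`ene and Gabber \cite{CT}.

\subsection{Plan of the paper}
Section~\ref{sec:bg} collects standard facts about zero-cycles and Berkovich spaces. Section~\ref{sec:div} bounds the orders of divided powers of a zero-cycle, and Section~\ref{sec:upper} deduces Theorems~\ref{thm:main} and~\ref{thm:perm}. Section~\ref{sec:top} sets up the topological invariant and turns it into a criterion for sharpness (Proposition~\ref{prop:criterion}). Section~\ref{sec:lower} constructs the varieties of Theorems~\ref{thm:sharp} and~\ref{thm:degree}.

\subsection{Notation}
\begin{itemize}
\item Varieties are integral, and all fields contain $k$. We write $Y_F=Y\times_k\Spec F$.
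\item $[y]\in\CH_0(Y_F)$ is the class of a point $y\in Y(F)$, and $\delta_Y\in\CH_0(Y_{k(Y)})$ is the class of the generic point.
\item A class in $\CH_0(Y_F)$ is \emph{constant} if it lies in the image of $\CH_0(Y)$.
\item For a countable abelian group $A$ and $r\ge1$, $\EM(A,r)$ is the realization of the simplicial abelian group corresponding to the complex with $A$ in degree $r$. It is an Eilenberg--MacLane space and a connected topological abelian group, functorial in $A$.
\end{itemize}

\section{Background}\label{sec:bg}

\subsection{Torsion orders}
\begin{defn}
Let $Y$ be a projective variety, possibly singular. Its \emph{torsion order} $\Tor(Y)$ is the least $m\ge1$ such that $m\delta_Y$ is constant, or $\infty$ if there is none. We say that $Y$ has an \emph{integral decomposition of the diagonal} if $\Tor(Y)=1$.
\end{defn}

\begin{na}\label{na:birat}
If $Y'\to Y$ is a birational morphism of projective varieties, pushing forward shows that $\Tor(Y)\mid\Tor(Y')$. For smooth projective varieties the torsion order is a stable birational invariant and annihilates the unramified Brauer group; see \cite{CL,Kahn,Sch2}. Over any field of characteristic zero, a birational morphism of smooth projective varieties induces an isomorphism on $\CH_0$ \cite[Example~16.1.11]{Ful}.
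\end{na}

\begin{lemma}\label{lem:basic}
Let $Y$ be a projective variety and $o\in Y(k)$ a smooth point.
\begin{enumerate}
\item If $m=\Tor(Y)$ is finite and $y\in Y(F)$ lies in the smooth locus, then $m([y]-[o])=0$ in $\CH_0(Y_F)$.
\item If $F=k(t_1,\dots,t_r)$ is purely transcendental, then every class in $\CH_0(Y_F)$ is constant.
\item If $Y$ is smooth of finite torsion order, then $\Tor(Y^n)\mid\Tor(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $m\delta_Y=z_{k(Y)}$ with $z\in\CH_0(Y)$, and let $\xi\in Y$ be the image of $y$. A regular system of parameters at $\xi$ gives a chain of discrete valuation rings leading from $k(Y)$ to $k(\xi)$. The composite of the specialization maps \cite[\S20.3]{Ful} sends $\delta_Y$ to $[\xi]$ and $z_{k(Y)}$ to $z_{k(\xi)}$. Hence $m[y]=z_F$. The case $y=o$ gives $z=m[o]$.

(ii) The maps $\CH_0(Y)\to\CH_r(Y\times\Aff^r)\to\CH_0(Y_F)$ are both surjective.

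(iii) Apply (i) to each term of
\[
[y_1]\times\dots\times[y_n]-[o]^{\times n}=\sum_{i=1}^n[o]^{\times(i-1)}\times([y_i]-[o])\times[y_{i+1}]\times\dots\times[y_n].\qedhere
\]
\end{proof}

\subsection{Families of zero-cycles}
\begin{na}\label{na:families}
Let $V$ be a projective scheme over a field $F$. A \emph{family} on $V$ is a $1$-cycle $w$ on $V\times_F\PP^1_F$ whose components dominate $\PP^1_F$. These components are finite and flat over $\PP^1_F$, so $w$ has a fibre $w(t)$ at each $t\in\PP^1(F)$, which is a zero-cycle on $V$.

A zero-cycle $z$ is rationally trivial if and only if $z=w(0)-w(\infty)$ for some family $w$ \cite[Proposition~1.6]{Ful}. After subtracting $w(\infty)\times\PP^1$, we may assume that $w(0)=z$ and $w(\infty)=0$.

Families $w$ on $V$ and $w'$ on $V'$ have a product $w\times w'$, which is a family on $V\times_FV'$. It is defined on components as the cycle of the fibre product over $\PP^1_F$, and extended bilinearly. That fibre product is again finite and flat over $\PP^1_F$, so \cite[Lemma~1.7.2]{Ful} gives
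\[
(w\times w')(t)=w(t)\times w'(t).
\]
The same holds for any number of factors.
\end{na}

\begin{na}\label{na:sym}
Let $Y$ be a projective variety over $k$. In characteristic zero, effective zero-cycles of degree $d$ on $Y_F$ correspond bijectively to $F$-points of $S^dY$. Likewise, effective families of degree $d$ correspond to morphisms $\PP^1_F\to S^dY$, compatibly with sums and with taking fibres \cite[Theorem~6.8]{SV}. Thus $\CH_0(Y_F)$ is the group completion of the monoid $\coprod_d(S^dY)(F)$, modulo the relations $w(0)=w(\infty)$ for morphisms $w\colon\PP^1_F\to S^dY$.
\end{na}

\subsection{Berkovich spaces}\label{ss:berk}
This subsection is needed only for the lower bounds. Here $k=\CC_\ell$ is the completed algebraic closure of $\QQ_\ell$, for a prime $\ell$. It is isomorphic to $\CC$ as an abstract field.

\begin{na}\label{na:berk}
For a $k$-scheme $S$, let $S^\an$ be the set of pairs consisting of a point of $S$ and an absolute value on its residue field extending that of $k$. It carries the coarsest topology for which $U^\an$ is open and $|f|\colon U^\an\to\RR$ is continuous, for all open $U\subset S$ and all regular functions $f$ on $U$. This is functorial in $S$. For projective $S$ the space $S^\an$ is compact Hausdorff \cite[\S3.4]{Ber}.

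If a finite group $G$ acts on a projective variety $S$, then
\[
S^\an/G\longrightarrow(S/G)^\an
\]
is a homeomorphism. Indeed, $G$ is transitive on each fibre of $S\to S/G$, and the stabilizer of a point is transitive on the extensions of a given absolute value to its residue field. So the map is a continuous bijection between compact Hausdorff spaces.
\end{na}

\begin{na}\label{na:tate}
Let $C$ be the Tate elliptic curve with $C^\an=\Gm^\an/q^{\ZZ}$, where $0<|q|<1$. To $r\in\RR^N$ attach the Gauss norm
\[
\Bigl|\sum_{\nu\in\ZZ^N} a_\nu z^\nu\Bigr|_r=\max_\nu|a_\nu|\,|q|^{\nu\cdot r},
\]
a point of $(\Gm^N)^\an$. Dividing by $\ZZ^N$ gives the standard skeleton (see \cite[\S6.5]{Ber})
\[
s_N\colon(\RR/\ZZ)^N\longrightarrow(C^N)^\an .
\]
This map is continuous and commutes with permutations of the factors and with coordinate projections. At a Gauss norm, the residual transcendence degree and the rational rank over $k$ add up to $N$. Since $(\Gm^N)^\an\to(C^N)^\an$ is a local isomorphism, Abhyankar's inequality shows that the image of $s_N$ lies over the generic point of $C^N$. So $s_N$ is a continuous map to $(\Spec k(C^N))^\an$.
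\end{na}

\section{Divided powers of zero-cycles}\label{sec:div}
In this section $X$ is smooth and projective of finite torsion order $e$, and $o\in X(k)$. We fix a subgroup $G\subset S_n$ and a Galois extension $L/K$ with group $G$.

\subsection{Twists}
\begin{na}\label{na:twist}
For a quasi-projective $G$-variety $V$, let $\tw V=(V\times\Spec L)/G$ be its twist, a $K$-variety. Its $K$-points are the equivariant morphisms $\Spec L\to V$. A $G$-invariant morphism $V\to Y$ induces a morphism $\tw V\to Y_K$.

Pullback identifies cycles on $\tw V$ with $G$-invariant cycles on $V_L$, and likewise for families. For a subgroup $G'$ with fixed field $K'$, the pushforward from $(\tw V)_{K'}$ to $\tw V$ becomes the sum over $G/G'$. These statements concern cycles, before rational equivalence is imposed.
\end{na}

\begin{constr}\label{constr:c}
Let $R=\tw{(X^n)}$, and let $\mathbf o\in R(K)$ be the point $(o,\dots,o)$. A point $\mathbf x\in R(K)$ is a tuple $(x_1,\dots,x_n)\in X(L)^n$ with $gx_i=x_{g(i)}$ for all $g\in G$. Let $G_i$ be the stabilizer of $i$, and $K_i$ its fixed field. Then $x_i\in X(K_i)$, and we put
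\[
u_i=[x_i]-[o],
\]
regarded as a zero-cycle. By Lemma~\ref{lem:basic}(i), $eu_i$ is rationally trivial on $X_{K_i}$.

For $I\subset\{1,\dots,n\}$, let $u_I$ be the product cycle on $X^n_L$ whose $i$-th factor is $u_i$ for $i\in I$ and $[o]$ for $i\notin I$. Then $gu_I=u_{g(I)}$. Hence
\[
c_j=\sum_{|I|=j}u_I
\]
is $G$-invariant, and defines a zero-cycle on $R$. Expanding the product of the $[x_i]=[o]+u_i$ gives
\begin{equation}\label{eq:expand}
[\mathbf x]-[\mathbf o]=c_1+\dots+c_n .
\end{equation}
\end{constr}

\subsection{Two relations}
The first relation restricts the primes dividing the order of $c_j$, and the second restricts their exponents. The first is a variant of the fact that the Weil transfer respects rational equivalence \cite{Kar}.

\begin{lemma}\label{lem:mult}
For $1\le j\le n$, we have $e^jc_j=0$ in $\CH_0(R)$.
\end{lemma}
\begin{proof}
For one index $i$ in each $G$-orbit, choose a family $w_i$ on $X_{K_i}$ with $w_i(0)=eu_i$ and $w_i(\infty)=0$. Over $L$, put $w_{g(i)}=gw_i$. This is well defined because $G_i$ fixes $w_i$.

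Let $w_I$ be the product family on $X_L^n$ whose $i$-th factor is $w_i$ for $i\in I$ and $o\times\PP^1$ for $i\notin I$. The sum $w=\sum_{|I|=j}w_I$ is $G$-invariant, so it is a family on $R$. By \ref{na:families}, $w(0)=e^jc_j$ and $w(\infty)=0$.
\end{proof}

\begin{lemma}\label{lem:add}
For $1\le j\le n$, we have $ej\,c_j=0$ in $\CH_0(R)$.
\end{lemma}
\begin{proof}
Put $b_i=\sum_{|I|=j,\ i\in I}u_I$. Then $jc_j=\sum_ib_i$ and $gb_i=b_{g(i)}$. So $b_i$ is a cycle on $R_{K_i}$, and $jc_j$ is the sum of the pushforwards of the $b_i$ to $R$, with one $i$ taken from each orbit. It suffices to show that $eb_i=0$ in $\CH_0(R_{K_i})$.

We have $R_{K_i}=X_{K_i}\times_{K_i}R_i$, where $R_i$ is the twist of the other $n-1$ factors by $L/K_i$. In this decomposition $b_i=u_i\times b_i'$, where $b_i'$ is the cycle $c_{j-1}$ formed from those factors (and is $[o]^{\times(n-1)}$ if $j=1$). The cycle $b_i'$ is $G_i$-invariant, so it is defined over $K_i$. Since $eu_i$ is rationally trivial over $K_i$, so is $eu_i\times b_i'$.
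\end{proof}

\begin{prop}\label{prop:twist}
For every $\mathbf x\in R(K)$, we have $e_n([\mathbf x]-[\mathbf o])=0$ in $\CH_0(R)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:mult}, only primes $p\mid e$ divide the order of $c_j$. By Lemma~\ref{lem:add}, the exponent of $p$ in this order is at most $v_p(e)+v_p(j)\le v_p(e)+\lfloor\log_pn\rfloor$. So $e_n$ kills each term of \eqref{eq:expand}.
\end{proof}

\section{Proof of the upper bounds}\label{sec:upper}

\subsection{Proof of Theorem~\ref{thm:perm}}
\begin{proof}
The case $n=1$ is trivial, so assume $n\ge2$. Take $L=k(X^n)$ and $K=L^G$. Let $\mathbf x\in R(K)$ be given by the generic point $\Spec L\to X^n$.

(i) The morphism $R\to(X^n/G)_K$ sends $\mathbf x$ to the generic point of $X^n/G$, and $\mathbf o$ to a point defined over $k$. Pushing forward Proposition~\ref{prop:twist} shows that $e_n\delta_{X^n/G}$ is constant.

(ii) Let $Y$ be a smooth projective variety with function field $K$. The map $X^n\dashrightarrow Y$ need not be defined at $(o,\dots,o)$, so we replace that point by a tangent direction.

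Let $B$ be the blowup of $X^n$ at $(o,\dots,o)$. Its exceptional divisor is the projective space $P$ of lines in $T^{\oplus n}$, where $T=T_oX$. Let $U\subset B$ be the domain of definition of the $G$-invariant rational map $f\colon B\dashrightarrow Y$. It is $G$-stable, and it meets $P$ because $B$ is smooth and $Y$ is proper. The restriction of $f$ to $P$ factors through a rational map $P/G\dashrightarrow Y$. Choose a smooth projective model $W$ of $P/G$ on which this map is a morphism. Then choose a dense $G$-stable open subset $P^\circ\subset P\cap U$ on which $P\dashrightarrow W$ is defined.

The representation $T^{\oplus n}$ is faithful and contains a trivial summand, so $G$ acts faithfully on $P$. By Hilbert's Theorem~90, in the form of the no-name lemma, the quotients $P/G$, $T^{\oplus n}/G$ and $\Aff^n/G$ are stably birational. Hence $\Tor(W)=t_G$. Also by Hilbert's Theorem~90, $\tw P$ is a projective space over $K$. So there is a point $\mathbf v\in\tw{P^\circ}(K)$, and it maps to $\mathbf o$ in $R$.

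Resolve the indeterminacy of $\tw B\dashrightarrow Y_K$ without changing $\tw U$. This gives a smooth projective $K$-variety $R'$ with a birational morphism to $R$ and a morphism $f'$ to $Y_K$. Both $\mathbf x$ and $\mathbf v$ lie in $\tw U\subset R'$. Since $\CH_0(R')\to\CH_0(R)$ is an isomorphism, Proposition~\ref{prop:twist} gives $e_n([\mathbf x]-[\mathbf v])=0$ on $R'$. Therefore
\[
e_n\delta_Y=e_n[f'(\mathbf v)]\qquad\text{in }\CH_0(Y_K).
\]
The point $f'(\mathbf v)$ is the image of a $K$-point of $W$ under the $k$-morphism $W\to Y$. By Lemma~\ref{lem:basic}(i) applied to $W$, the class $t_G[f'(\mathbf v)]$ is constant. Thus $\operatorname{lcm}(e_n,t_G)\,\delta_Y$ is constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
The divisibility $\Tor(Y)\mid e_n$ is the case $G=S_n$ of Theorem~\ref{thm:perm}. By \ref{na:birat}, it remains to show that $e$ divides $m=\Tor(S^nX)$.

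By \ref{na:sym}, the sum maps $S^d(S^nX)\to S^{dn}X$ induce a homomorphism $\CH_0((S^nX)_F)\to\CH_0(X_F)$ that preserves constant classes. Take $F=k(X)$. Let $y\in(S^nX)(F)$ be the sum of the generic point of $X$ and $n-1$ distinct $k$-points. Then $y$ lies in the smooth locus, so $m[y]$ is constant by Lemma~\ref{lem:basic}(i). Its image in $\CH_0(X_F)$ is $m\delta_X$ plus a constant class. Hence $e\mid m$.
\end{proof}

\section{A topological invariant of zero-cycles}\label{sec:top}
From now on $k=\CC_\ell$, as in \S\ref{ss:berk}.

\subsection{The pairing}
\begin{constr}\label{constr:sum}
Let $Y$ be a projective variety and $\phi\colon Y^\an\to\EM(A,r)$ a continuous map. The map
\[
(Y^d)^\an\longrightarrow\EM(A,r),\qquad\xi\longmapsto\sum_{i=1}^d\phi(\mathrm{pr}_i\,\xi),
\]
is continuous and $S_d$-invariant. By \ref{na:berk} it descends to a continuous map $\phi^{(d)}\colon(S^dY)^\an\to\EM(A,r)$.
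\end{constr}

\begin{lemma}\label{lem:pairing}
Let $\Sigma$ be a compact manifold and $\sigma\colon\Sigma\to(\Spec F)^\an$ a continuous map. There is a homomorphism
\[
\Phi\colon\CH_0(Y_F)\longrightarrow H^r(\Sigma;A)
\]
that kills constant classes and sends $[y]$, for $y\in Y(F)$, to the class of $\phi\circ y^\an\circ\sigma$.
\end{lemma}
\begin{proof}
For $z\in(S^dY)(F)$, let $\Phi(z)$ be the homotopy class of $\phi^{(d)}\circ z^\an\circ\sigma$. The pullback of $\phi^{(d+d')}$ to $(S^dY\times S^{d'}Y)^\an$ equals $\phi^{(d)}\circ\mathrm{pr}_1+\phi^{(d')}\circ\mathrm{pr}_2$, as one checks on $(Y^{d+d'})^\an$. So $\Phi$ is additive and extends to all zero-cycles. An effective cycle defined over $k$ gives a constant map, which is null-homotopic.

By \ref{na:sym}, it remains to show that $\Phi(w(0))=\Phi(w(\infty))$ for every $w\colon\PP^1_F\to S^dY$. Define
\[
h\colon(\Spec F)^\an\times[0,\infty]\longrightarrow(\PP^1_F)^\an
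\]
as follows. For $\rho<\infty$, send $(|\cdot|,\rho)$ to the multiplicative seminorm $\sum a_it^i\mapsto\max_i|a_i|\rho^i$ on $F[t]$. For $\rho>0$, use the same formula with $t^{-1}$ and $\rho^{-1}$. The two definitions agree for $0<\rho<\infty$, and each is continuous. At $\rho=0$ and $\rho=\infty$ they are the maps induced by the points $0$ and $\infty$ of $\PP^1(F)$. So $\phi^{(d)}\circ w^\an\circ h\circ(\sigma\times\mathrm{id})$ is the required homotopy.
\end{proof}

\subsection{Pontryagin powers}
\begin{na}\label{na:pontryagin}
Let $p$ be a prime and $a,i\ge1$. The Pontryagin $p$-th power \cite{Tho} is a natural operation
\[
H^{2i}(-;\ZZ/p^a)\longrightarrow H^{2ip}(-;\ZZ/p^{a+1})
\]
that sends the reduction of any integral class $b$ to the reduction of $b^p$. Its $s$-fold iterate, for $s\ge0$, is represented by a continuous map
\[
\mathcal P_s\colon\EM(\ZZ/p^a,2)\longrightarrow\EM(\ZZ/p^{a+s},2p^s),
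\]
and it sends $b\bmod p^a$ to $b^{p^s}\bmod p^{a+s}$.
\end{na}

\begin{prop}\label{prop:criterion}
Let $X$ be a smooth projective variety, $C$ a Tate curve, and $\gamma\colon C^2\to X$ a nonconstant morphism. Suppose there is a continuous map $\psi\colon X^\an\to\EM(\ZZ/e,2)$ such that $\psi\circ\gamma^\an\circ s_2$ represents the reduction of a generator $\omega$ of $H^2((\RR/\ZZ)^2;\ZZ)$. If $\Tor(S^nX)$ is finite, then it is divisible by $e_n$.
\end{prop}
\begin{proof}
Fix a prime $p\mid e$, and put $a=v_p(e)$ and $s=\lfloor\log_pn\rfloor$. Reduce $\psi$ modulo $p^a$, keeping the same name, and set
\[
\phi=\mathcal P_s\circ\psi^{(n)}\colon(S^nX)^\an\longrightarrow\EM(\ZZ/p^{a+s},2p^s).
\]
Let $F$ be the function field of $S^n(C^2)$, and let $y\in(S^nX)(F)$ be the point induced by $\gamma$. Since $\gamma$ is nonconstant, $y$ consists geometrically of $n$ distinct points, so it lies in the smooth locus.

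Let $M=(\RR/\ZZ)^2$, oriented by $\omega$, and let $\Sigma=M^n/S_n$. As a symmetric product of a Riemann surface, $\Sigma$ is a closed oriented $2n$-manifold, and $M^n\to\Sigma$ has degree $n!$. By \ref{na:tate}, the map $s_{2n}$ induces a continuous map $\sigma\colon\Sigma\to(\Spec F)^\an$. Let $\Phi$ be the homomorphism of Lemma~\ref{lem:pairing} for $Y=S^nX$ and these $\phi$ and $\sigma$. We compute $\Phi([y])$.

Write $\psi_M=\psi\circ\gamma^\an\circ s_2$. Since the skeleta commute with projections, the map $\psi^{(n)}\circ y^\an\circ\sigma$ is
\[
\{m_1,\dots,m_n\}\longmapsto\psi_M(m_1)+\dots+\psi_M(m_n).
\]
Represent $\omega$ by a map $\widetilde\psi\colon M\to\EM(\ZZ,2)$, and let $b\in H^2(\Sigma;\ZZ)$ be the class of the map $\sum_i\widetilde\psi(m_i)$. A homotopy from $\psi_M$ to the reduction of $\widetilde\psi$ can be summed in the same way. So $\psi^{(n)}\circ y^\an\circ\sigma$ represents $b\bmod p^a$, and
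\[
\Phi([y])=b^{p^s}\bmod p^{a+s}.
\]

The pullback of $b$ to $M^n$ is $\omega_1+\dots+\omega_n$, whose $n$-th power is $n!\,\omega_1\cdots\omega_n$. Dividing by the degree of $M^n\to\Sigma$ gives $\int_\Sigma b^n=1$. Hence
\[
\int_\Sigma\Phi([y])\cup b^{\,n-p^s}=1\in\ZZ/p^{a+s},
\]
and $\Phi([y])$ has order $p^{a+s}$. On the other hand, $\Tor(S^nX)\cdot[y]$ is constant by Lemma~\ref{lem:basic}(i), so $\Phi$ kills it. Thus $p^{a+s}\mid\Tor(S^nX)$.
\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}
Torsion orders and degrees are unchanged by an isomorphism of ground fields. So it is enough to construct the examples over $k=\CC_\ell$, for any convenient $\ell$.

\subsection{An elliptic surface}
Fix $e\ge2$, a prime $\ell\nmid2e$, and a primitive $e$-th root of unity $\zeta\in k$. We need a surface whose torsion order divides $e$ and whose analytification has a suitable cyclic covering space of degree $e$.

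\begin{constr}\label{constr:Z}
Put $\lambda=1+\ell$. Let $D$ be the smooth projective curve with function field $k(w,x,y)$, where
\[
x^e=\frac{w-\lambda}{w-1},\qquad y^e=\frac{w+\lambda}{w+1}.
\]
This is a Kummer extension of $k(w)$ of degree $e^2$. Let $H=(\ZZ/e)^2\rtimes\langle\iota\rangle$, where the involution $\iota$ exchanges the two factors. It acts faithfully on $D$ by
\[
(i,j)\colon(w,x,y)\mapsto(w,\zeta^ix,\zeta^jy),\qquad\iota\colon(w,x,y)\mapsto(-w,y,x).
\]
The quotient $D/H$ is the projective line with coordinate $t=w^2$.

Choose $q\in k$ with $0<|q|<1$. Let $E$ and $C$ be the Tate curves with parameters $q^e$ and $q$. The class of $q$ is a point $\tau\in E$ of order $e$, and $C=E/\langle\tau\rangle$. Let $(i,j)\in H$ act on $E$ as translation by $(i-j)\tau$, and let $\iota$ act as $-1$. This defines an action of $H$. Put
\[
Z_0=(E\times D)/H,
\]
and let $Z\to Z_0$ be a projective resolution of singularities. Finally, let $\chi\colon H\to\ZZ/e$ be the homomorphism with $\chi(i,j)=i+j$ and $\chi(\iota)=0$.
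\end{constr}

Torsion orders of surfaces are studied in general in \cite{Kahn}. Here there is a direct argument, in the style of Bloch--Kas--Lieberman \cite{BKL}.

\begin{lemma}\label{lem:torZ}
$\Tor(Z)$ divides $e$.
\end{lemma}
\begin{proof}
The generic fibre $Z_\eta$ of $Z\to D/H$ is the twist of $E$ by the extension $k(D)/k(t)$. It is a smooth curve of genus one over $k(t)$. The group $H$ acts on $C$ through $\pm1$. So twisting $E\to C$ gives a map $\pi\colon Z_\eta\to J$ of degree $e$, where $J$ is the quadratic twist of $C$ by $k(w)/k(t)$. If $C$ has equation $v^2=P(u)$, then $J$ has equation $tv^2=P(u)$. Its function field $F_0=k(u,v)$ is therefore purely transcendental over $k$.

Consider the morphism from $Z_\eta$ to its Jacobian given by
\[
z\longmapsto e[z]-\pi^*[\pi(z)].
\]
Over $k(D)$ it is the map $z\mapsto ez-\sum_{i=0}^{e-1}(z+i\tau)$ on $E$, which is constant. Its value is thus a $k(t)$-point of the Jacobian. Since $\Br(k(t))=0$, this point is the class of a divisor $\mathfrak d$ on $Z_\eta$.

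Now let $z$ be the generic point of $Z_\eta$. On the curve $Z_\eta\otimes_{k(t)}k(Z)$ we obtain a linear equivalence
\[
e[z]\sim\pi^*[\pi(z)]+\mathfrak d,
\]
whose right side is defined over $F_0$. Pushing forward to $Z_{k(Z)}$, we see that $e\delta_Z$ comes from $\CH_0(Z_{F_0})$. It is constant by Lemma~\ref{lem:basic}(ii).
\end{proof}

\begin{lemma}\label{lem:free}
If $h\in H$ fixes a point of $(E\times D)^\an$, then $\chi(h)=0$.
\end{lemma}
\begin{proof}
Such an $h$ fixes a point of $E^\an$ and a point $\xi$ of $D^\an$.

Suppose first that $h=(i,j)$. Translation by $(i-j)\tau$ shifts the map $\log|z|/\log|q|\colon E^\an\to\RR/e\ZZ$ by $i-j$. Hence $i=j$.

Since $|2|=1$, at least one of $|w-1|$ and $|w+1|$ is $\ge1$ at $\xi$, where we allow the value $\infty$. In the first case
\[
|x^e-1|=\frac{|\ell|}{|w-1|}<1\qquad\text{at }\xi .
\]
Distinct $e$-th roots of unity are at distance $1$ from each other, because $\ell\nmid e$. So there is exactly one $c\in\ZZ/e$ with $|x-\zeta^c|<1$ at $\xi$. As $h$ fixes $\xi$, this forces $i=0$. In the second case the same argument with $y$ gives $j=0$. In both cases $h$ is trivial.

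If $h=(i,j)\iota$, then $h^2=(i+j,i+j)$ also has a fixed point. By the case just treated, $i+j=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
\begin{proof}
Put $Z_1=(E\times D)/\ker\chi$. By \ref{na:berk} and Lemma~\ref{lem:free}, the group $\ZZ/e$ acts freely on the compact Hausdorff space $Z_1^\an$, with quotient $Z_0^\an$. This principal bundle has a classifying map. Let
\[
\theta\colon Z^\an\longrightarrow Z_0^\an\longrightarrow\EM(\ZZ/e,1)
\]
be the composite.

Choose a point $d\in D(k)$ over $w=\lambda$. It is fixed by the subgroup $\ZZ/e\times0$. This subgroup acts on $E$ through translation by $\langle\tau\rangle$, and $\chi$ maps it isomorphically onto $\ZZ/e$. So $E\times\{d\}\to Z_1$ is $\ZZ/e$-equivariant and induces a nonconstant morphism $C\to Z_0$. Since $Z_0$ is a normal surface, this lifts to $\gamma_0\colon C\to Z$.

By equivariance, our principal bundle pulls back to $E^\an\to C^\an$, and then along $s_1$ to $\RR/e\ZZ\to\RR/\ZZ$. Therefore $\theta\circ\gamma_0^\an\circ s_1$ represents the reduction of a generator of $H^1(\RR/\ZZ;\ZZ)$.

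Now let $X=Z\times Z$ and $\gamma=\gamma_0\times\gamma_0$. Let $\psi$ be the composite
\[
X^\an\longrightarrow Z^\an\times Z^\an\xrightarrow{\ \theta\times\theta\ }\EM(\ZZ/e,1)^2\xrightarrow{\ \cup\ }\EM(\ZZ/e,2).
\]
Then $\psi\circ\gamma^\an\circ s_2$ represents the reduction of a generator of $H^2((\RR/\ZZ)^2;\ZZ)$, so Proposition~\ref{prop:criterion} applies.

Lemmas~\ref{lem:torZ} and~\ref{lem:basic}(iii) give $\Tor(X)\mid e$, and the case $n=1$ of Proposition~\ref{prop:criterion} gives equality. For any $n$, and any smooth projective model $Y$ of $S^nX$, Proposition~\ref{prop:criterion}, \ref{na:birat} and Theorem~\ref{thm:main} give
\[
e_n\mid\Tor(S^nX)\mid\Tor(Y)\mid e_n.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:degree}}
Let $\ell$ be odd. In this subsection $x$ and $y$ are independent variables.

\begin{constr}
Put
\[
x'=\frac{x-\ell}{1-x},\qquad y'=\frac{y-\ell}{1-y},\qquad\beta=(x,y)+(x',y')\in\Br(k(x,y)),
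\]
where $(\cdot,\cdot)$ denotes the class of a quaternion algebra. The field $k(x,y)$ is $C_2$, so the six-dimensional Albert form of $\beta$ is isotropic, and $\beta$ is the class of a quaternion algebra. Let $Q$ be its conic. Let $Y$ be a smooth projective threefold with a morphism to $\PP^1\times\PP^1$ whose generic fibre is $Q$. Over $k(Y)$ we put
\[
\alpha=(x,y)=(x',y').
\]
The field $k(\sqrt x,\sqrt{y'})$ is purely transcendental over $k$ and splits $\beta$. Hence $Y$ is unirational.
\end{constr}

\begin{lemma}\label{lem:unram}
The class $\alpha$ is unramified over $k$.
\end{lemma}
\begin{proof}
Let $v$ be a discrete valuation of $k(Y)$ that is trivial on $k$. If $x,y$ are both units, or $x',y'$ are both units, the residue of $\alpha$ vanishes. Otherwise we may assume, by symmetry, that $v(x)\ne0$. Then $x'$ is a unit, so $v(y')\ne0$. It follows that $y$ is a unit reducing to $\ell$ or $1$. Both are squares in $k$, so the residue of $(x,y)$ vanishes.
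\end{proof}

\begin{lemma}\label{lem:index}
Let $\alpha_i\in\Br(k(Y^n))$ be the pullback of $\alpha$ from the $i$-th factor. Then $\alpha_1+\dots+\alpha_n$ has index $2^n$.
\end{lemma}
\begin{proof}
The index divides $2^n$. For the converse, choose $2n$ real numbers in the interval $(|\ell|,1)$ that are multiplicatively independent modulo the countable group $|k^\times|$. Give $F=k(x_1,y_1,\dots,x_n,y_n)$ the Gauss norm with these radii, and let $\widehat F$ be its completion.

The element $x_i'/x_i=(1-\ell/x_i)/(1-x_i)$ is at distance less than $1$ from $1$. It is therefore a square in $\widehat F$, and so is $y_i'/y_i$. Hence all $n$ conics split over $\widehat F$, and $k(Y^n)$ embeds over $F$ into a purely transcendental extension of $\widehat F$. Such extensions preserve the index. It thus suffices to show that $\bigotimes_i(x_i,y_i)$ is a division algebra over $\widehat F$.

Assign to the standard generators of this algebra the sizes $|x_i|^{1/2}$ and $|y_i|^{1/2}$. The $4^n$ basis monomials then have sizes in distinct cosets of $|\widehat F^\times|$. So every nonzero element has a unique largest term. In a product of two nonzero elements, the product of the largest terms is strictly larger than all other contributions. Hence there are no zero divisors.
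\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:degree}]
(i) Over $k(Y)$ the conic $Q$ becomes a projective line. So twice its generic point is linearly equivalent to a divisor of degree two defined over $k(x,y)$. By Lemma~\ref{lem:basic}(ii), $2\delta_Y$ is constant, and then $\Tor(Y^n)\mid2$ by Lemma~\ref{lem:basic}(iii). The two preceding lemmas give a nonzero unramified Brauer class on $Y^n$, so $\Tor(Y^n)=2$. By Theorem~\ref{thm:main}, $\Tor(S^nY)$ divides $2^{1+\lfloor\log_2n\rfloor}$, which is at most $2n$.

(ii) Put $L=k(Y^n)$ and $K=L^{S_n}$. Let $K_1$ be the fixed field of the stabilizer of $1$. The class $\alpha_1$ is defined over $K_1$, and we set
\[
A=\cores_{K_1/K}(\alpha_1)\in\Br(K).
\]
Restriction and corestriction preserve unramified classes, so $A$ and $A_L$ are unramified over $k$. Moreover $A_L=\alpha_1+\dots+\alpha_n$. By Lemma~\ref{lem:index}, both $A$ and $A_L$ have index divisible by $2^n$.

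A purely transcendental extension of $k$ has trivial unramified Brauer group. So if such a field is a finite extension of $K$, it splits $A$; if it is a finite extension of $L$, it splits $A_L$. In either case its degree is divisible by $2^n$.
\end{proof}

\end{document}
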